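\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{conj}[defn]{Conjecture}
\newtheorem{prop}[defn]{Proposition}

\newcommand\C{\mathbb C}
\newcommand\HH{\mathbb H}
\newcommand\PP{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\fD{\mathfrak D}
\newcommand\bn{\mathbf n}
\newcommand\ev{\operatorname{ev}}
\newcommand\Ima{\operatorname{Im}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\virt{\mathrm{virt}}

\title[A counterexample to mock modularity]{A counterexample to the mock modularity conjecture for log Gromov--Witten invariants of elliptic fibrations}
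\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Arg\"uz's conjecture that the generating series of log Gromov--Witten invariants of an elliptic fibration, relative to fibers which are cycles of rational curves, are mock modular. The counterexample is in genus $0$, on the rational elliptic surface mirror to $\PP^2$.

We compute the series in closed form from a scattering diagram whose rays count sheaves on $\PP^2$. The answer is a first moment of Hurwitz class numbers. We then prove an obstruction to mock modularity which is independent of weight, depth and level, and we show that it applies to this series.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Log Gromov--Witten theory of elliptic fibrations}

Let $\phi\colon Y\to B$ be an elliptic fibration: a flat morphism of smooth complex projective varieties whose general fiber is a smooth curve of genus one. Let $F$ be the class of a fiber. Summing Gromov--Witten invariants over the classes $\beta+dF$ with weight $q^d$ gives a series which we view as a function of $\tau$ in the upper half-plane $\HH$, through $q=e^{2i\pi\tau}$.

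For an elliptic curve, such series are quasimodular by the work of Okounkov--Pandharipande \cite{OkP}. Oberdieck--Pixton \cite{ObP} conjectured an extension to all elliptic fibrations, absolute or relative to a divisor swept out by smooth fibers, and proved it in several cases, including for the invariants of rational elliptic surfaces.

Log Gromov--Witten theory \cite{AC,GS13} also allows the divisor to consist of singular fibers. For this situation, Arg\"uz made the following conjecture.

\begin{conj}[{\cite[Conjecture 1.1]{Arg}}]\label{conj}
Let $\phi\colon Y\to B$ be an elliptic fibration and $D\subset Y$ a normal crossing divisor. Suppose that $\phi(D)$ is a divisor and that the generic fiber of $D\to\phi(D)$ is a cycle of projective lines or a nodal cubic. Fix a genus $g$, contact orders $v$ along $D$, a curve class $\beta$, and insertions of cohomology classes of $Y$ and $D$. Then, up to a power of $q$, the series
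\[ \sum_{d\geqslant 0} GW^{(Y,D)}_{g,v,\beta+dF}\,q^d \]
is a component of a vector-valued mock modular form, possibly of higher depth.
\end{conj}

The evidence given in \cite{Arg} concerns rational curves with one contact point on the mirror to $\PP^2$. By a theorem of Arg\"uz--Bousseau \cite{AB}, their counts are Vafa--Witten invariants of $\PP^2$, and mock modularity is deduced from results on the sheaf side \cite{Man}.

We show that the conjecture fails on the same surface for curves with two contact points.

\subsection{Bisections of the mirror to $\PP^2$}

\subsubsection{Statements}

Consider the vectors
\begin{align*}
w_0&=(1,1), & w_1&=(1,0), & w_2&=(1,-1),\\
w_3&=(1,-2), & w_4&=(0,-1), & w_5&=(-1,0),\\
w_6&=(-2,1), & w_7&=(-1,1), & w_8&=(0,1),
\end{align*}
with indices read modulo $9$. They generate the rays of the fan of a smooth toric surface $\bar Y$, with toric divisors $\bar D_j$. A general anticanonical curve of $\bar Y$ meets the toric boundary in three points, lying on $\bar D_0$, $\bar D_3$, $\bar D_6$.

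From now on, $Y$ is the blow-up of these three points, $E_0$, $E_3$, $E_6$ are the exceptional curves, and $D=\sum_j D_j$ is the strict transform of the toric boundary. The anticanonical pencil is an elliptic fibration $\phi\colon Y\to\PP^1$. It has $D$ as a fiber of type $I_9$ and the curves $E_j$ as sections. This is the pair studied in \cite{Arg}.

For $d\geqslant 0$, set
\[ \beta_d\coloneqq E_0+E_3+dF\,. \]
Let $\overline M_d$ be the moduli space of genus-$0$ stable log maps to $(Y,D)$ of class $\beta_d$ with two marked points, of contact order one with $D_0$ and $D_3$ respectively. It has virtual dimension one. Evaluation at the first point gives $\ev\colon\overline M_d\to D_0$, and we define
\[ N_d\coloneqq\int_{[\overline M_d]^{\virt}}\ev^*[\mathrm{pt}]\,,
\qquad \cN(q)\coloneqq\sum_{d\geqslant 0}N_d\,q^d\,. \]
Thus $N_d$ is the virtual number of rational bisections of class $\beta_d$ through a given point of $D_0$.

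Let $H(n)$ be the Hurwitz class number, with $H(0)=-\frac1{12}$ and $H(n)=0$ for $n<0$. For $d\geqslant1$, set
\begin{equation}\label{eq_g}
g(d)\coloneqq\sum_{\substack{s\geqslant1\\ s\equiv1 \bmod 3}} s\,H(4d-s^2)
+\frac12\sum_{\substack{j,k\geqslant1,\ jk=d\\ j+k\equiv 1\bmod 3}}\min(j,k)^2\,.
\end{equation}

\begin{thm}\label{thm_formula}
We have
\[ \cN(q)=\frac{9}{\prod_{m\geqslant1}(1-q^m)^6}\sum_{d\geqslant1}g(d)\,q^d\,. \]
\end{thm}

The definition of mock modularity is recalled in \S\ref{section_mock}. Our main result is the following.

\begin{thm}\label{thm_main}
There is no $\alpha\in\C$ such that $q^\alpha\cN(q)$ is a component of a vector-valued mock modular form, of any weight and any depth, for any finite index subgroup of $SL_2(\Z)$. In particular, Conjecture \ref{conj} is false.

More generally, $\cN$ is not a polynomial in such components, their derivatives, and powers $q^\alpha$.
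\end{thm}

\subsubsection{Example}
The first values are listed in Table \ref{table}. For $d=1$, the curves come from rational curves in $\bar Y$ with three boundary points, two of which are prescribed. Their number is $|\det(w_0,w_6)|=3$, in agreement with $9H(3)=3$.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$d$ & 1 & 2 & 3 & 4 & 5\\ \hline
$9g(d)$ & 3 & 9 & 18 & 33 & 27\\
$N_d$ & 3 & 27 & 153 & 678 & 2538
\end{tabular}
\medskip
\caption{The invariants $N_d$ for $d\leqslant5$.}\label{table}
\end{table}

\subsubsection{Comments on Theorem \ref{thm_main}}

By the second part of Theorem \ref{thm_main}, the conjecture cannot be repaired by allowing mixed weights or quasimodular corrections.

Forbidding insertions does not repair it either. Let $Z$ be the blow-up of $Y$ at a general point of $D_0$, and let $D^Z$ be the strict transform of $D$. The pair $(Z,D^Z)$ satisfies the hypotheses of Conjecture \ref{conj}. By Proposition \ref{prop_blowup}, the $N_d$ are invariants of $(Z,D^Z)$ with one contact point and no insertion.

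We do not decide the weaker conjecture in which $\phi$ is required to be relatively minimal and, in addition, no class is inserted at the contact points. In particular, the cases proved in \cite{Arg} are unaffected.

The failure comes from the condition $s\geqslant1$ in \eqref{eq_g}, which produces partial, or false, theta functions. The transformation law of such functions involves a sign, as explained by Bringmann--Nazaroglu \cite{BN}. Our task is to show that this sign survives in $\cN$ and that no completion of any depth can absorb it.

\subsection{Structure of the proof of Theorems \ref{thm_formula}--\ref{thm_main}}

\subsubsection{Scattering and sheaves}
By the theorem of Gross--Pandharipande--Siebert \cite{GPS}, the invariants of $(Z,D^Z)$ are computed by a scattering diagram. We need it only to first order in the variable attached to the last blow-up, and to this order it is given by broken lines in the scattering diagram of $(Y,D)$. Only rays counting sheaves on $\PP^2$ of rank one and two contribute, and those counts are known.

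Broken lines were introduced in \cite{Gro}. They were related to two-pointed invariants, for a smooth boundary, by Gr\"afnitz \cite{Gra}. The change of coordinates that we use to enumerate them is a case of the construction of Gross--Hacking--Keel \cite[\S3]{GHK}.

\subsubsection{An obstruction to mock modularity}
The error terms in the transformation law of a mock modular form involve period integrals which continue analytically across the real axis. This is familiar from \cite{Zw,Zag10}. We deduce that the $SL_2(\Z)$-translates of a mock modular form span a module of finite rank over the ring of functions with such a continuation.

On the other hand, near a dense set of rational points $x$, the series $\sum_d g(d)q^d$ transforms to leading order with the factor $|cx+d|^3$. The absolute value forces the rank to be infinite.

\subsection{Plan of the paper}
In \S\ref{section_prelim} we trade the insertion for a blow-up. In \S\ref{section_scattering} we collect the results on scattering diagrams and sheaves that we need. Theorem \ref{thm_formula} is proved in \S\ref{section_count}. The obstruction is established in \S\ref{section_mock}, and Theorem \ref{thm_main} is proved in \S\ref{section_proof}.

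\section{Preliminary results on the Gromov--Witten side}\label{section_prelim}

Fix a smooth point $x$ of $D$ lying on $D_0$ and not on $E_0$. Let $\pi\colon Z\to Y$ be its blow-up, $E$ the exceptional curve, and $D^Z=\sum_jD^Z_j$ the strict transform of $D$.

Let $\cM_x\coloneqq\ev^{-1}(x)\subset\overline M_d$. Let $\cM_Z$ be the moduli space of genus-$0$ stable log maps to $(Z,D^Z)$ of class $\pi^*\beta_d-E$ with one marked point, of contact order one with $D^Z_3$. In this section we identify these two spaces.

\subsection{No component maps to the boundary}

\begin{lem}\label{lem_transverse}
For every stable log map $f$ in $\cM_x$ or in $\cM_Z$, the preimage of the boundary divisor consists of the marked points.
\end{lem}

\begin{proof}
Let $\Sigma$ be the tropicalization of the target. The complement of its origin has an integral affine structure with linear transition maps in $SL_2(\Z)$ \cite[\S1.2]{GHK}. A tropicalization of $f$ is a map $T\to\Sigma$ from a tree, with one leg for each marked point. It is balanced at every vertex not mapping to the origin \cite[\S2.1]{GS22}.

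Define the moment of an oriented edge or leg to be $\det(p,u)$, where $u$ is its weighted tangent vector and $p$ is any point of its image. The moment is zero if the image contains the origin. At every vertex, the moments of the outgoing edges and legs add up to zero.

In the case of $\cM_x$, the first leg lies on a ray of $\Sigma$, because $x$ is a smooth point of $D$. So in both cases all legs but at most one have moment zero. As $T$ is a tree, all moments vanish. Hence every connected component $T'$ of the preimage of $\Sigma\setminus\{0\}$ maps into a single half-line issued from the origin.

When there are two legs, their directions differ, so $T'$ contains at most one leg. By balancing, the total weight of the edges joining $T'$ to the origin is the total weight of the legs of $T'$. As $T$ is connected and has a leg, $T'$ contains exactly one leg and is joined to the origin exactly once. In particular, $T'$ maps to the ray of a boundary component.

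No edge of $T'$ leaves this ray. Therefore the components of the curve indexed by the vertices of $T'$ map to the smooth locus of the boundary, which is affine, and so they are contracted. Their union has genus $0$ and only two special points. By stability it is empty.
\end{proof}

\subsection{Blowing up the point constraint}

\begin{prop}\label{prop_blowup}
For every $d\geqslant0$, we have $N_d=\deg[\cM_Z]^{\virt}$. Moreover $N_0=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_transverse}, both spaces parametrize ordinary stable maps transverse to the boundary.

Let $\tilde f$ be a point of $\cM_Z$. Its image misses $D^Z_0$, so it contains neither $E$ nor the strict transform of $E_0$. As $\beta_0\cdot E_0=-1$, the space $\cM_Z$ is empty for $d=0$. The class of $\tilde f$ has intersection number one with $E$. A maximal contracted subcurve over a point of $E$ would meet at least three other components, each meeting $E$, which is impossible. So $\tilde f^{-1}(E)$ is a reduced smooth point of the domain. Marking it and composing with $\pi$ gives a morphism $\cM_Z\to\cM_x$.

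Conversely, for a family of maps in $\cM_x$, the scheme-theoretic preimage of $x$ is the first marked section. This is a Cartier divisor, so the family lifts uniquely to $Z$. Hence $\cM_Z\simeq\cM_x$.

We compare the obstruction theories, relative to the stack of two-pointed prestable curves. The number $N_d$ is the degree of the Gysin pullback of $[\overline M_d]^{\virt}$ to $\cM_x$. By the functoriality of virtual classes \cite{BF}, this class is defined by the cohomology of
\[ \ker\big(f^*T_Y(-\log D)\to T_xD_0\big)\,, \]
where the map is evaluation at the first marked point. As $\tilde f$ is transverse to $E$, the class $[\cM_Z]^{\virt}$ is defined by the cohomology of $\tilde f^*T_Z(-\log(D^Z+E))$.

These two bundles coincide. Indeed, take coordinates $(\xi,\eta)$ centered at $x$ with $D=\{\eta=0\}$. Near $E\setminus D^Z$ we have coordinates $(\xi/\eta,\eta)$, and both bundles are generated by $\eta\partial_\eta$ and $\eta\partial_\xi$.
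\end{proof}

\section{Scattering diagrams and sheaves on $\PP^2$}\label{section_scattering}

In this section we state the two known theorems on which our computation rests, and we put them in convenient coordinates.

\subsection{Scattering and curves with one contact point}

We follow the conventions of \cite[\S1]{GPS}, over a ring of formal power series. A \emph{ray} is a half-line in $\R^2$, of primitive direction $u\in\Z^2$, with a \emph{Hamiltonian} $\sum_k h_kz^{ku}$ whose coefficients lie in the maximal ideal. It is \emph{outgoing} if only $k>0$ occur, and \emph{incoming} if only $k<0$ occur. Its \emph{function} is
\[ f=\exp\Big(\sum_k|k|\,h_kz^{ku}\Big)\,, \]
and crossing it acts by $z^m\mapsto z^mf^{\pm\det(m,u)}$.

A diagram is \emph{consistent} if the composite automorphism along every loop is trivial. A finite set of incoming rays ending at the origin has a unique consistent completion by outgoing rays issued from the origin, with one ray in each direction.

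Let $S$ be the blow-up of $\bar Y$ at $m$ distinct smooth points of the toric boundary, the $j$-th point lying on the divisor with ray generator $u_j$. For $\bn\in\Z^m$, set $v(\bn)\coloneqq-\sum_jn_ju_j$. There is a unique curve class on $S$ whose intersection number with the $j$-th exceptional curve is $n_j$ for all $j$, and whose intersection numbers with the boundary components are the coordinates of $v(\bn)$ in the fan. If $v(\bn)\neq0$, let $N^S(\bn)$ be the genus-$0$ log Gromov--Witten invariant in this class with one marked point, of contact order $v(\bn)$.

\begin{thm}[{\cite[Theorem 5.4]{GPS}, \cite[\S3]{GHK}, \cite{AG}}]\label{thm_gps}
Let $\fD_S$ be the consistent completion of the incoming rays $\R_{\geqslant0}u_j$ with functions $1+t_jz^{-u_j}$. The sum of the Hamiltonians of the outgoing rays of $\fD_S$ is
\[ \sum_{\bn\in\Z_{\geqslant0}^m,\ v(\bn)\neq0}N^S(\bn)\,t_1^{n_1}\cdots t_m^{n_m}\,z^{v(\bn)}\,. \]
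\end{thm}

We apply this to $S=Y$, with $(u_j)=(w_0,w_3,w_6)$, and to $S=Z$, with $(u_j)=(w_0,w_3,w_6,w_0)$. We always specialize
\[ t_1=t_2=t_3=t\,,\qquad t_4=\epsilon\,,\qquad q=t^3\,. \]

\subsection{Curves and sheaves}

The correspondence of Arg\"uz--Bousseau \cite[Theorem 4.1]{AB}, with the normalization of \cite[Theorem 4.1]{Arg}, identifies
\[ N^Y(c-1,c,c)\,,\qquad N^Y(c-2,c,c)\,,\qquad N^Y(c-1,c-1,c) \]
with the Vafa--Witten invariants of $\PP^2$ for
\[ (r,c_1,c_2)=(1,0,c)\,,\qquad(2,0,c)\,,\qquad(2,-1,c) \]
respectively, up to the sign given by the parity of the expected dimension of the moduli space of sheaves. These sheaf counts were computed by G\"ottsche \cite{Got}, Klyachko \cite{Kly} and Yoshioka \cite{Yos94,Yos95}; see also \cite{BM} and \cite[\S5.2]{Arg}. With
\[ P\coloneqq\prod_{m\geqslant1}(1-q^m)^{-3}\,, \]
the combined result is the following.

\begin{thm}\label{thm_sheaves}
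We have
\begin{align*}
\sum_{c\geqslant0}N^Y(c-1,c,c)\,q^c&=P\,,\\
\sum_{c\geqslant0}N^Y(c-2,c,c)\,q^c&=3P^2\sum_{c\geqslant0}H(4c)\,q^c\,,\\
\sum_{c\geqslant0}N^Y(c-1,c-1,c)\,q^c&=3P^2\sum_{c\geqslant0}H(4c-1)\,q^c\,.
\end{align*}
\end{thm}

\subsection{Coordinates on the universal cover}

For $i\in\Z$, let $\sigma_i$ be the sector spanned by $w_{3i}$ and $w_{3i+3}$. We regard these sectors as tiling the universal cover of $\R^2\setminus\{0\}$. There is a unique $\nu_i\in SL_2(\Z)$ such that
\[ \nu_i(a,1)=w_a\qquad\text{for }3i\leqslant a\leqslant3i+3\,. \]
For instance $\nu_0(a,b)=(b,b-a)$. In $\sigma_i$, we describe points and exponents by their coordinates $(a,b)$ under $\nu_i$. We call $b$ the \emph{height}, and for $b>0$ we call $a/b$ the \emph{slope}. Thus $\sigma_i$ is the set of points of slope between $3i$ and $3i+3$.

From $w_{3i-1}+w_{3i+1}=w_{3i}$, we get
\begin{equation}\label{eq_kink}
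\nu_i(a,b)=\nu_{i-1}(a,b)-(a-3ib)\,w_{3i}\,,
\end{equation}
as one checks on $(3i,1)$ and $(3i+1,1)$.

Let $(a,b)\in\Z\times\Z_{>0}$, and choose $i$ with $3i\leqslant a/b\leqslant3i+3$. We define $h(a,b)$ to be the coefficient of $z^{\nu_i(a,b)}$ in the outgoing Hamiltonians of $\fD_Y$, to which we add
\begin{equation}\label{eq_extra}
\frac{(-1)^{b-1}}{b^2}\,t^{-b}\qquad\text{if }a/b\in3\Z\,.
\end{equation}

\begin{lem}\label{lem_walls}
We have $h(a,b)=0$ unless $3$ divides $a$. For $j,s\in\Z$, and $e\in\{0,1\}$ the parity of $s$, we have
\[ h(3j,1)=t^{-1}P\,,\qquad h(3s,2)=3t^{-2}P^2\sum_{c\geqslant0}H(4c-e)\,q^c\,. \]
\end{lem}

\begin{proof}
The linear map $w_j\mapsto w_{j+3}$ preserves $\fD_Y$, so $h(a+3b,b)=h(a,b)$, and we may work in $\sigma_0$. The vectors $w_0,w_3,w_6$ generate the lattice of vectors whose two coordinates are congruent modulo $3$. It contains $\nu_0(a,b)$ exactly when $3$ divides $a$. This proves the first claim.

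The vectors $\nu_0(0,1)=w_0$, $\nu_0(0,2)=2w_0$ and $\nu_0(3,2)=w_0+w_3$ equal $v(\bn)$ exactly for $\bn$ of the three forms appearing in Theorem \ref{thm_sheaves}. The corresponding powers of $t$ are $3c-1$, $3c-2$ and $3c-2$.

Theorem \ref{thm_gps} omits the terms with a negative entry, namely
\[ \bn=(-1,0,0),\quad(-2,0,0),\quad(-1,1,1),\quad(-1,-1,0)\,. \]
By Theorem \ref{thm_sheaves}, their invariants are $1$, $-\frac14$, $0$, $0$. These are exactly the terms restored by \eqref{eq_extra}.
\end{proof}

\section{Bisections and Hurwitz class numbers}\label{section_count}

In this section we prove Theorem \ref{thm_formula}. The solutions of $v(\bn)=w_3$ with $n_4=1$ are the vectors $(d-1,d-1,d,1)$, and they correspond to the classes $\pi^*\beta_d-E$. By Proposition \ref{prop_blowup} and Theorem \ref{thm_gps}, the series $t^{-2}\cN(q)$ is therefore the coefficient of $\epsilon z^{w_3}$ in the outgoing Hamiltonians of $\fD_Z$.

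\subsection{Scattering to first order}

For a primitive vector $u$, let $f_u$ be the product of the functions of the rays of $\fD_Y$ supported on $\R_{\geqslant0}u$. Fix a line $L$ parallel to $w_0$ whose end in the direction $w_0$ lies in the interior of $\sigma_0$.

\begin{defn}
A \emph{broken line} is a piecewise linear path $\R\to\R^2\setminus\{0\}$ with finitely many pieces, each carrying a monomial $ct^nz^m$ and traversed with velocity $m$. The first piece lies on $L$ and carries $z^{-w_0}$. Each later piece starts on a half-line $\R_{>0}u$, and carries a term of $ct^nz^mf_u^{|\det(m,u)|}$ other than $ct^nz^m$, where $ct^nz^m$ is carried by the previous piece.
\end{defn}

Along a broken line, the determinant of the position and the velocity is constant and nonzero, since a bend adds a radial vector to the velocity. So the path always turns around the origin in the same sense, which is that of increasing slope.

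\begin{lem}\label{lem_broken}
The coefficient of $\epsilon$ in the sum of the outgoing Hamiltonians of $\fD_Z$ is the sum of the final monomials of all broken lines.
\end{lem}

\begin{proof}
We work modulo $\epsilon^2$ and a power of $t$. Add to $\fD_Y$ a ray coming in along $L$, with Hamiltonian $\epsilon z^{-w_0}$.

Suppose that a ray with Hamiltonian $\epsilon cz^m$ reaches $\R_{>0}u$. Conjugation by the automorphism attached to this half-line changes the Hamiltonian to $\epsilon cz^mf_u^{|\det(m,u)|}$. So the diagram becomes consistent near the crossing if we stop the ray there and continue it by one ray for each term. Modulo $\epsilon^2$, the new rays do not interact with each other. None of them meets the origin, and each nontrivial term raises the degree in $t$.

Iterating, we reach a consistent diagram. Its outgoing rays involving $\epsilon$ are the final pieces of the broken lines. Translating all unbounded rays to the origin preserves consistency \cite[\S1.4]{GPS}, and gives $\fD_Z$ by uniqueness.
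\end{proof}

We lift broken lines to the universal cover, starting in $\sigma_0$, and we use the coordinates $(a,b)$.

\begin{lem}\label{lem_rule}
When a broken line with exponent $(a,b)$ crosses the half-line of slope $\lambda$, we have $a-\lambda b>0$, and its monomial is multiplied by a term of
\[ \exp\Big(\sum_{b'>0,\ a'/b'=\lambda}(ab'-a'b)\,h(a',b')\,z^{(a',b')}\Big)\,. \]
If $\lambda\in3\Z$, it is also multiplied by $t^{a-\lambda b}$.
\end{lem}

\begin{proof}
The inequality says that the slope increases. For $\lambda\notin3\Z$, the rule is the definition of a broken line. For $\lambda=3i$, put $\ell=a-3ib$ and $w=w_{3i}$. The incoming ray contributes, by \eqref{eq_kink},
\[ z^{\nu_{i-1}(a,b)}(1+tz^{-w})^\ell=t^\ell z^{\nu_i(a,b)}(1+t^{-1}z^w)^\ell\,. \]
The last factor is the part of the exponential coming from \eqref{eq_extra}, and the outgoing ray contributes the rest.
\end{proof}

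\subsection{Proof of Theorem \ref{thm_formula}}

Consider a broken line with final exponent $w_3$. As its slope increases, it ends in a sector $\sigma_{s-1}$ with $s\geqslant1$ and $s\equiv1\bmod3$, and its final exponent has coordinates $(3s,1)$. It crosses each slope in the open interval $(0,3s)$ once.

The initial exponent is $(0,-1)$. So the terms chosen in Lemma \ref{lem_rule} have total exponent $(3s,2)$. All heights $b'$ are positive, and by Lemma \ref{lem_walls} there are only two kinds of contributions. In both, the inequality $a-\lambda b>0$ holds at each $\lambda\in(0,3s)$, so all the choices listed are realized.

\emph{One term of height two.} It is taken at slope $3s/2$ and has coefficient $3s\,h(3s,2)$. At the slope $3i$, for $0<i<s$, we have $a-3ib=3\min(i,s-i)$. As
\[ \sum_{i=1}^{s-1}\min(i,s-i)=\lfloor s^2/4\rfloor\,, \]
the contribution is
\[ 3s\,q^{\lfloor s^2/4\rfloor}h(3s,2)=9t^{-2}P^2\sum_{d}s\,H(4d-s^2)\,q^d\,. \]

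\emph{Two terms of height one.} They are taken at slopes $3j\leqslant3k$, with $j\geqslant1$ and $j+k=s$. Suppose first that $j<k$. The successive exponents are $(0,-1)$, $(3j,0)$, $(3s,1)$, and each of the two terms has coefficient $3j\,t^{-1}P$. At the slope $3i$ we have $a-3ib=3\min(i,j,s-i)$, and
\[ \sum_{i=1}^{s-1}\min(i,j,s-i)=jk\,. \]
The contribution is $9t^{-2}P^2j^2q^{jk}$. If $j=k$, we take the quadratic term of a single exponential, and we get the same expression divided by $2$.

Summing over $s$ gives $t^{-2}\cN(q)=9t^{-2}P^2\sum_dg(d)q^d$. This proves Theorem \ref{thm_formula}. \qed

\subsection{A consistency check}
The line $L$ could have been placed on the other side of the origin. By the reflection exchanging $w_3$ and $w_6$, the value of \eqref{eq_g} must then be unchanged when $1\bmod3$ is replaced by $2\bmod3$. This class number relation tests the normalizations in Theorem \ref{thm_sheaves}. For $d=1$ and $d=4$, it reads
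\begin{align*}
H(3)&=2H(0)+\tfrac12=\tfrac13\,,\\
H(15)+4H(0)+2&=2H(12)+1=\tfrac{11}3\,.
\end{align*}

\section{An obstruction to mock modularity}\label{section_mock}

This section is independent of the geometry. We write elements of $SL_2(\Z)$ as $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

\subsection{Functions of finite rank}

Let $\cO$ be the ring of holomorphic functions on $\HH$ which extend holomorphically to a neighborhood of all but finitely many points of $\R$. It is an integral domain, stable under differentiation and under composition with elements of $SL_2(\Z)$. It contains $q^\alpha$ and $(c\tau+d)^k$ for all $\alpha,k\in\C$.

\begin{defn}
A holomorphic function $f$ on $\HH$ has \emph{finite rank} if the functions $f\circ\gamma$, for $\gamma\in SL_2(\Z)$, span a finite-dimensional vector space over the fraction field of $\cO$.
\end{defn}

It is enough to let $\gamma$ run over a subgroup of finite index, as one sees by composing with coset representatives.

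\begin{lem}\label{lem_algebra}
The functions of finite rank form an $\cO$-algebra, stable under differentiation.
\end{lem}

\begin{proof}
Suppose that the translates of $f$ lie in the span of $f_1,\dots,f_m$, and those of $g$ in the span of $g_1,\dots,g_n$. Then the translates of $f+g$, $fg$ and $f'$ lie in the span of the $f_i$, $g_j$, $f_ig_j$ and $f_i'$. Elements of $\cO$ have rank at most one.
\end{proof}

\subsection{Mock modular forms have finite rank}

We recall the recursive definition \cite[\S3.3]{Man}, \cite[\S5.1]{Arg}, without imposing any relation between the weights involved. A mock modular form of depth $0$ is a vector-valued modular form, holomorphic on $\HH$, and each component is its own completion. A vector of holomorphic functions is mock modular of depth at most $n$ if each component $f$ has a completion
\[ \hat f(\tau,\sigma)=f(\tau)+\sum_j\int_\sigma^{\sigma+i\infty}
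\frac{\hat f_j(\tau,w)\,g_j(w)}{(-i(w+\tau))^{\kappa_j}}\,dw \]
such that the vector of the $\hat f(\tau,-\bar\tau)$ transforms as a vector-valued modular form under a finite index subgroup. Here the sum is finite, the $g_j$ are modular forms, and the $\hat f_j$ are completions of components of forms of depth at most $n-1$.

List all components of all the forms met in this recursion, by increasing depth, as $f_1,\dots,f_m$. Unwinding the definition gives the following two properties.

\begin{enumerate}
\item We have
\[ \hat f_i(\tau,\sigma)=f_i(\tau)+\sum_{j<i}I_{ij}(\tau,\sigma)f_j(\tau)\,, \]
where $I_{ij}$ is holomorphic on $\{\Ima\sigma>0,\ \Ima(\tau+\sigma)>0\}$.
\item For $\gamma$ in a finite index subgroup $\Gamma$, the function $\hat f_i(\gamma\tau,-\overline{\gamma\tau})$ is an $\cO$-linear combination of the $\hat f_j(\tau,-\bar\tau)$.
\end{enumerate}

Indeed, $I_{ij}$ is a linear combination of iterated integrals of forms $g(w)(-i(w+\tau))^{-\kappa}dw$ along a vertical half-line. On the domain in (1), the quantity $-i(w+\tau)$ has positive real part and is comparable to $|w|$ locally uniformly, which gives holomorphy.

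Only (1) and (2) are used below. They remain true if divergent constant terms are integrated in closed form, and they also hold for quasimodular forms.

\begin{prop}\label{prop_mock}
Every component of a vector-valued mock modular form, of any depth, has finite rank.
\end{prop}

\begin{proof}
Let $V=\sum_i\cO f_i$. For fixed $\sigma\in\HH$, the functions $I_{ij}(\cdot,\sigma)$ lie in $\cO$. The system in (1) is unitriangular, so
\begin{equation}\label{eq_V}
V=\sum_i\cO\,\hat f_i(\cdot,\sigma)\qquad\text{for every }\sigma\in\HH\,.
\end{equation}

Let $\gamma\in\Gamma$ and $\gamma^*=\left(\begin{smallmatrix}a&-b\\-c&d\end{smallmatrix}\right)$, so that $-\overline{\gamma\tau}=\gamma^*(-\bar\tau)$. A holomorphic function on $\HH\times\HH$ which vanishes on $\{\sigma=-\bar\tau\}$ is zero. So (2) extends to an identity
\[ \hat f_i(\gamma\tau,\gamma^*\sigma)=\sum_jM_{ij}(\tau)\hat f_j(\tau,\sigma)\,,\qquad M_{ij}\in\cO\,, \]
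on $\HH\times\HH$. Applying \eqref{eq_V} at $\gamma^*\sigma$ and at $\sigma$, we see that $V$ is stable under composition with $\gamma$. Hence the $\Gamma$-translates of each $f_i$ lie in $V$.
\end{proof}

\subsection{A criterion for infinite rank}

\begin{prop}\label{prop_criterion}
Let $G$ be holomorphic on $\HH$, let $\Gamma\subset SL_2(\Z)$ have finite index, and let $X\subset\R$ be dense. Suppose that for all $\gamma\in\Gamma$ and $x\in X$ with $cx+d\neq0$, we have
\[ \lim_{y\to0^+}\frac{G(\gamma(x+iy))}{G(x+iy)}=|cx+d|^3\,. \]
Then $G$ does not have finite rank.
\end{prop}

\begin{proof}
For any $m$, we can choose $\gamma_1,\dots,\gamma_m\in\Gamma$ with $c_j\neq0$ and with pairwise distinct poles $p_j=-d_j/c_j$. We show that the $G\circ\gamma_j$ are linearly independent over $\cO$.

Suppose that $\sum_jA_j\cdot(G\circ\gamma_j)=0$ with $A_j\in\cO$, and set
\[ B_j(\tau)\coloneqq|c_j|^3(\tau-p_j)^3A_j(\tau)\in\cO\,. \]
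Divide the relation by $G$ and let $\tau$ tend vertically to $x$. For all but finitely many $x\in X$, we get
\[ \sum_j\sgn(x-p_j)\,B_j(x)=0\,. \]

On each connected component of $\R\setminus\{p_1,\dots,p_m\}$, the signs are constant. By the density of $X$ and the identity theorem, the corresponding signed sum of the $B_j$ vanishes on all of $\HH$. The sums attached to the two components adjacent to $p_j$ differ by $2B_j$. Hence $A_j=0$ for every $j$.
\end{proof}

\section{The generating series near the real axis}\label{section_proof}

In this section we check the hypothesis of Proposition \ref{prop_criterion} for
\[ G(\tau)\coloneqq\sum_{n\geqslant1}g(n)\,q^n\,, \]
and we deduce Theorem \ref{thm_main}. We write $y=\Ima\tau$.

\subsection{Class numbers and theta functions}

For $e\in\{0,1\}$ and $\mu\in\Z/6$, set
\begin{gather*}
\cH_e\coloneqq\sum_{n\geqslant0}H(4n-e)\,q^{n-e/4}\,,\\
\theta_\mu\coloneqq\sum_{s\in\Z,\ s\equiv\mu}q^{s^2/4}\,,\qquad
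\psi_\mu\coloneqq\sum_{s\geqslant1,\ s\equiv\mu}s\,q^{s^2/4}\,.
\end{gather*}
By \eqref{eq_g}, we have
\begin{equation}\label{eq_G}
G=\psi_1\cH_1+\psi_4\cH_0+\Lambda\,,
\end{equation}
where $\Lambda$ is the generating series of the second term of \eqref{eq_g}.

We use Zagier's theorem \cite{Zag75}, \cite[Chapter 2]{HZ}, in the vector-valued form given in \cite[\S4.2]{VW}. Let $\beta(r)=\int_1^\infty v^{-3/2}\exp(-rv)\,dv$. The functions
\[ \hat\cH_e\coloneqq\cH_e+\frac1{8\pi\sqrt y}\sum_{n\equiv e\bmod2}\beta(\pi n^2y)\,q^{-n^2/4} \]
transform with weight $\frac32$ under a congruence subgroup, and
\begin{equation}\label{eq_S}
\hat\cH_e(-1/\tau)=-\frac{(-i\tau)^{3/2}}{\sqrt2}\big(\hat\cH_0(\tau)+(-1)^e\hat\cH_1(\tau)\big)\,.
\end{equation}
The $\theta_\mu$ are modular of weight $\frac12$. So there is a congruence subgroup $\Gamma$ such that
\[ \Phi\coloneqq\theta_1\hat\cH_1+\theta_4\hat\cH_0 \]
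satisfies
\begin{equation}\label{eq_Phi}
\Phi(\gamma\tau)=(c\tau+d)^2\,\Phi(\tau)\qquad\text{for all }\gamma\in\Gamma\,.
\end{equation}
Let $X\coloneqq(\Gamma\cdot0)\cap\Q$. It is dense in $\R$, because $\Gamma$ has finite index.

\subsection{Asymptotics at rational points}

Below, $u$ tends to $0$ in a sector $|\arg u|\leqslant\delta<\frac\pi2$, and $\sqrt u$ is the principal square root. For $\tau=x+iu$, the quantities $y$ and $|u|$ are then comparable.

\begin{lem}\label{lem_asymptotic}
For every $x\in X$, we have
\[ G(x+iu)\sim\frac{\Phi(x+iu)}{\pi\sqrt{2u}}\,. \]
\end{lem}

\begin{proof}
We estimate the terms of \eqref{eq_G} in turn.

\emph{The theta functions.} If $\chi$ is a periodic function on $\Z$ with mean value $m$, and $\varphi$ is smooth and rapidly decreasing with its derivative, then summation by parts gives
\[ \sum_{s\geqslant1}\chi(s)\varphi(s)=m\int_0^\infty\varphi+O_\chi\Big(\int_0^\infty|\varphi'|\Big)\,. \]
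Let $m_\mu(x)$ be the mean value of the periodic function equal to $\exp(i\pi s^2x/2)$ for $s\equiv\mu$ and to $0$ otherwise. Taking $\varphi(s)=\exp(-\pi us^2/2)$ and $\varphi(s)=s\exp(-\pi us^2/2)$, we find
\begin{align}
\theta_\mu(x+iu)&=m_\mu(x)\sqrt{2/u}+O(1)\,,\label{eq_theta}\\
\psi_\mu(x+iu)&=\frac{m_\mu(x)}{\pi u}+O(y^{-1/2})
=\frac{\theta_\mu(x+iu)}{\pi\sqrt{2u}}+O(y^{-1/2})\,.\notag
\end{align}

\emph{The class number series.} As $\beta(r)\leqslant2\exp(-r)$, we have $\hat\cH_e-\cH_e=O(y^{-1})$. When $y\to\infty$, $\hat\cH_0$ tends to $-\frac1{12}$ and $\hat\cH_1$ tends to $0$. So \eqref{eq_S} gives
\begin{equation}\label{eq_H0}
\hat\cH_e(iu)\sim\frac{u^{-3/2}}{12\sqrt2}\,.
\end{equation}
Since $H(n)\geqslant0$ for $n>0$, we deduce
\[ |\cH_e(x+iu)|\leqslant\cH_e(iy)+\tfrac16=O(y^{-3/2})\,. \]

\emph{The remainder.} We have
\[ |\Lambda|\leqslant\sum_{j\geqslant1}j^2\sum_{k\geqslant j}\exp(-2\pi jky)
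\leqslant\sum_{j\geqslant1}\Big(j^2+\frac j{2\pi y}\Big)\exp(-2\pi j^2y)=O(y^{-2})\,. \]

Together, these estimates give
\[ G(x+iu)=\frac{\Phi(x+iu)}{\pi\sqrt{2u}}+O(y^{-2})\,. \]

It remains to see that the first term dominates. As $m_\mu(0)=\frac16$, formulas \eqref{eq_theta} and \eqref{eq_H0} give $\Phi(iu)\sim u^{-2}/36$. Choose $\gamma\in\Gamma$ with $\gamma x=0$. Then $\gamma(x+iu)=iu'$, where $u'/u$ tends to a positive number. By \eqref{eq_Phi}, $|\Phi(x+iu)|$ is therefore comparable to $y^{-2}$. So the first term has size $y^{-5/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

Let $\gamma\in\Gamma$ and $x\in X$ with $cx+d\neq0$. Then $\gamma x\in X$, and
\[ \gamma(x+iy)=\gamma x+iu\,,\qquad u=\frac{y}{(cx+d)(cx+d+icy)}\sim\frac y{(cx+d)^2}\,. \]
By Lemma \ref{lem_asymptotic} and \eqref{eq_Phi},
\[ \frac{G(\gamma(x+iy))}{G(x+iy)}\sim(cx+d+icy)^2\,\frac{\sqrt y}{\sqrt u}
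\longrightarrow|cx+d|^3\,. \]
By Proposition \ref{prop_criterion}, $G$ does not have finite rank.

Theorem \ref{thm_formula} gives $G=\frac19q^{-1/4}\eta^6\cN$, where $\eta$ is the Dedekind function. The factor $q^{-1/4}\eta^6$ has finite rank. By Lemma \ref{lem_algebra}, $\cN$ does not.

On the other hand, by Proposition \ref{prop_mock} and Lemma \ref{lem_algebra}, every polynomial in components of mock modular forms, their derivatives and powers $q^\alpha$ has finite rank. This proves Theorem \ref{thm_main}. \qed

\begin{thebibliography}{99}

\bibitem{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).

\bibitem{Arg} H.~Arg\"uz, \emph{Mock modularity of log Gromov--Witten invariants: the mirror to $\PP^2$}, arXiv:2602.08153 (2026).

\bibitem{AB} H.~Arg\"uz and P.~Bousseau, \emph{Quivers and curves in higher dimension}, Trans. Amer. Math. Soc. 378 (2025).

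\bibitem{AG} H.~Arg\"uz and M.~Gross, \emph{The higher-dimensional tropical vertex}, Geom. Topol. 26 (2022).

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).

\bibitem{BM} K.~Bringmann and J.~Manschot, \emph{From sheaves on $\PP^2$ to a generalization of the Rademacher expansion}, Amer. J. Math. 135 (2013).

\bibitem{BN} K.~Bringmann and C.~Nazaroglu, \emph{A framework for modular properties of false theta functions}, Res. Math. Sci. 6 (2019).

\bibitem{Got} L.~G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. 286 (1990).

\bibitem{Gra} T.~Gr\"afnitz, \emph{Theta functions, broken lines and 2-marked log Gromov--Witten invariants}, arXiv:2204.12257 (2022).

\bibitem{Gro} M.~Gross, \emph{Mirror symmetry for $\PP^2$ and tropical geometry}, Adv. Math. 224 (2010).

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. Inst. Hautes \'Etudes Sci. 122 (2015).

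\bibitem{GPS} M.~Gross, R.~Pandharipande and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010).

\bibitem{GS13} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem{GS22} M.~Gross and B.~Siebert, \emph{The canonical wall structure and intrinsic mirror symmetry}, Invent. Math. 229 (2022).

\bibitem{HZ} F.~Hirzebruch and D.~Zagier, \emph{Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus}, Invent. Math. 36 (1976).

\bibitem{Kly} A.~Klyachko, \emph{Moduli of vector bundles and numbers of classes}, Funct. Anal. Appl. 25 (1991).

\bibitem{Man} J.~Manschot, \emph{Vafa--Witten theory and iterated integrals of modular forms}, Comm. Math. Phys. 371 (2019).

\bibitem{ObP} G.~Oberdieck and A.~Pixton, \emph{Gromov--Witten theory of elliptic fibrations: Jacobi forms and holomorphic anomaly equations}, Geom. Topol. 23 (2019).

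\bibitem{OkP} A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

\bibitem{VW} C.~Vafa and E.~Witten, \emph{A strong coupling test of $S$-duality}, Nuclear Phys. B 431 (1994).

\bibitem{Yos94} K.~Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank $2$ on $\PP^2$}, J. Reine Angew. Math. 453 (1994).

\bibitem{Yos95} K.~Yoshioka, \emph{The Betti numbers of the moduli space of stable sheaves of rank $2$ on a ruled surface}, Math. Ann. 302 (1995).

\bibitem{Zag75} D.~Zagier, \emph{Nombres de classes et formes modulaires de poids $3/2$}, C. R. Acad. Sci. Paris 281 (1975).

\bibitem{Zag10} D.~Zagier, \emph{Quantum modular forms}, in Quanta of Maths, Clay Math. Proc. 11 (2010).

\bibitem{Zw} S.~Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht (2002).

\end{thebibliography}

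\end{document}
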